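\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Rel}{\mathrm{Rel}}
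\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nor}{\mathrm{nor}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title[Closed symmetric monoidal $\infty$-categories]{Closed symmetric monoidal $\infty$-categories are represented by closed symmetric monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every closed symmetric monoidal $\infty$-category is the localization of an ordinary closed symmetric monoidal category whose tensor product and internal hom both preserve all weak equivalences. Symmetric monoidal adjunctions and algebras over operads can be rectified at the same time. The proof rests on a coherence theorem: free closed symmetric monoidal $\infty$-categories are ordinary categories.
\end{abstract}

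\maketitle

\section{Introduction}
Every $\infty$-category arises from an ordinary category by inverting a class of weak equivalences~\cite{BK}. If the $\infty$-category carries additional structure, one would like the ordinary category to carry this structure strictly. For tensor products the situation is well understood. Nikolaus and Sagave~\cite{NS} represent every presentably symmetric monoidal $\infty$-category by a symmetric monoidal model category, and Sagave and Schwede~\cite{SS} show that the tensor product of the model can be arranged to preserve all weak equivalences. Arakawa refines the first result to an equivalence of homotopy theories~\cite{Ar26} and proves an analogous statement for symmetric monoidal relative categories~\cite{Ar25}.

These results do not rectify the right adjoint of the tensor product. In a symmetric monoidal model category, the internal hom $[X,Y]$ is only guaranteed to have the correct homotopy type when $X$ is cofibrant and $Y$ is fibrant, and inserting replacements destroys the strict adjunction. The obvious remedy would be a model in which all objects are cofibrant and fibrant. An argument of Lewis~\cite{Lewis} rules out simplicial models of this kind for spectra: the endomorphisms of the unit would form a commutative simplicial monoid, and the components of $QS^0$ would be products of Eilenberg--Mac\,Lane spaces. This raises the question whether closed structures can be rectified at all. We prove that this is always possible.

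\begin{theorem}\label{thm:main}
For every small closed symmetric monoidal $\infty$-category $\cC$, there is an ordinary closed symmetric monoidal category $\cM$ and a symmetric monoidal localization $\gamma\colon \cM\to\cC$ that preserves internal homs.
\end{theorem}

Thus $X\otimes Y$ and $[X,Y]$ preserve weak equivalences in both variables and have the correct homotopy type for \emph{all} objects $X$ and $Y$ of $\cM$. No presentability is assumed, and large $\infty$-categories are covered by passing to a larger universe.

We prove more than this. First, $\cM$ can be chosen so that its strict commutative monoids present the commutative algebras in $\cC$, and similarly for any set of operads. Second, the theorem holds for symmetric monoidal adjunctions $(u^*,u_*)$, and for diagrams of such adjunctions indexed by a poset. All four operations $\otimes$, $[-,-]$, $u^*$ and $u_*$ then preserve weak equivalences (Theorem~\ref{thm:general}). Third, localization is an equivalence between the homotopy theory of these strict models and that of closed symmetric monoidal $\infty$-categories (Theorem~\ref{thm:homotopy-theories}).

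The reason behind these statements is a coherence theorem, whose simplest case reads as follows.

\begin{theorem}\label{thm:coherence}
The free closed symmetric monoidal $\infty$-category on an ordinary category has discrete mapping spaces. It therefore coincides with the free closed symmetric monoidal category in the classical sense.
\end{theorem}

To prove Theorem~\ref{thm:main}, we approximate $\cC$ by a cell complex $\cM$ in the $\infty$-category of closed symmetric monoidal $\infty$-categories. The cells are built from categories of simplices, and Joyal's delocalization theorem~\cite{Stevenson} shows that $\cC$ is a localization of $\cM$. The main work is to see that $\cM$ is an ordinary category. We glue $\cM$ to the presheaves on a category of graphs and find that the identity of each mapping space of $\cM$ factors through a set of graphs. Gluing arguments of this shape are used to normalize terms in the simply typed $\lambda$-calculus~\cite{AHS,Fiore}, and Uemura~\cite{Uemura} used normalization to prove coherence theorems for $\infty$-type theories. We borrow both ideas. In the monoidal setting, the difficulty is that a morphism may have several outputs or none. We handle this by gluing along graphs in which every vertex has an input.

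The result has limits. The category $\cM$ is not a model category, and we do not know whether it can be chosen complete or cocomplete. For presentable $\cC$ we only obtain a model category in which a full subcategory, representing any given set of objects, has the properties above (Corollary~\ref{cor:model}). Moreover, the analogue of Theorem~\ref{thm:main} for categories with duals is false (Proposition~\ref{prop:duals}).

\subsection{Applications}
Theorem~\ref{thm:general} provides a closed symmetric monoidal category of spectra in which neither smash products nor function spectra have to be derived, and whose commutative monoids present $E_\infty$ ring spectra. Applied to the adjunction $(\Sigma^\infty,\Omega^\infty)$, it also provides a strong symmetric monoidal functor $\Sigma^\infty$ with a right adjoint $\Omega^\infty$ such that $\Omega^\infty\Sigma^\infty X$ has the homotopy type of $QX$ for every $X$. These are the properties that Lewis showed to be incompatible. They become compatible once topological spaces are replaced by another closed symmetric monoidal model for pointed homotopy types.

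Theorem~\ref{thm:coherence} transfers the classical coherence theory of closed categories~\cite{KM} to $\infty$-categories. A diagram of canonical maps that commutes in the free closed symmetric monoidal category commutes in every closed symmetric monoidal $\infty$-category, with a preferred system of higher homotopies. Such equations can be verified in the linear $\lambda$-calculus~\cite{MRA}. By Proposition~\ref{prop:cellular}, the same transfer principle holds in the presence of inverse and direct image functors.

\subsection{Organization}
Section~\ref{sec:reduction} deduces the results above from a coherence statement for cell complexes. Section~\ref{sec:graphs} introduces the categories of graphs and studies presheaves on them. Section~\ref{sec:gluing} uses these to prove the coherence statement.

\section{Reduction to a coherence theorem}\label{sec:reduction}
We call an $\infty$-category \emph{ordinary} if its mapping spaces are discrete. A functor is a \emph{localization} if it exhibits its target as the localization of its source at the class of maps that it inverts. An \emph{operad} is a colored symmetric operad in sets. We write $\Alg_\cO(\cC)$ for the $\infty$-category of $\cO$-algebras in a symmetric monoidal $\infty$-category $\cC$. If $\cC$ is ordinary, this is the usual category of strict algebras. We say that $\cC$ is \emph{closed} if each functor $-\otimes x$ has a right adjoint $[x,-]$.

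Throughout the paper we fix a small poset $J$. The case where $J$ is a point suffices for Theorems~\ref{thm:main} and~\ref{thm:coherence}.

\begin{definition}
A \emph{closed system} is a functor $\cC\colon J\to\CAlg(\Cat)$ such that every $\cC_j$ is closed and the functor $u^*\colon\cC_i\to\cC_j$ associated with each arrow $u=(i\leq j)$ has a right adjoint $u_*$. A \emph{morphism} of closed systems is a natural transformation $F$ for which the canonical maps
\[
F_j[x,y]\to[F_jx,F_jy]\qquad\text{and}\qquad F_iu_*y\to u_*F_jy
\]
are equivalences. We write $\Cl_J$ for the $\infty$-category of small closed systems, and we call $\cC$ \emph{ordinary} if every $\cC_j$ is.
\end{definition}

The functors $u^*$ are not required to preserve internal homs. An ordinary closed system is the same as a pseudofunctor from $J$ to closed symmetric monoidal categories and strong symmetric monoidal left adjoints.

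\begin{lemma}\label{lem:presentable}
The $\infty$-category $\Cl_J$ is presentable, and its inclusion into $\Fun(J,\CAlg(\Cat))$ preserves limits and filtered colimits.
\end{lemma}
\begin{proof}
Let $\Fun^{\mathrm{RAd}}(S,\Cat)\subset\Fun(S,\Cat)$ consist of the diagrams whose arrows have right adjoints and the transformations that commute with these adjoints. By~\cite[Corollary 4.7.4.18]{HA}, this subcategory is presentable and its inclusion has a left adjoint. The inclusion also preserves filtered colimits, because the right adjoints, units and counits pass to the colimit.

Consider the shear functor $(x,y)\mapsto(x,y\otimes x)$ on $\cC_j^{\simeq}\times\cC_j$. It has a right adjoint if and only if $\cC_j$ is closed, and a symmetric monoidal functor commutes with this adjoint if and only if it preserves internal homs. So $\Cl_J$ is the pullback of $\Fun^{\mathrm{RAd}}(J,\Cat)\times\prod_j\Fun^{\mathrm{RAd}}(\Delta^1,\Cat)$ along the functor
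\[
\Fun(J,\CAlg(\Cat))\to\Fun(J,\Cat)\times\textstyle\prod_j\Fun(\Delta^1,\Cat)
\]
that records the underlying diagram and the shear functors. This functor preserves limits and filtered colimits, and the claim follows from~\cite[Theorem 5.5.3.18]{HTT}.
\end{proof}

Recall that a functor $\varphi\colon K\to L$ of ordinary categories is a \emph{discrete fibration} if every arrow $l\to\varphi(k)$ has a unique lift with target $k$. Suppose we are given a closed system $\cM'$, an element $j\in J$, an operad $\cO$, a discrete fibration $\varphi\colon K\to L$ of small categories, and a functor $p\colon K\to\Alg_\cO(\cM'_j)$. To a closed system $\cE$ we assign the space of triples
\begin{equation}\label{eq:cell}
F\colon\cM'\to\cE,\qquad q\colon L\to\Alg_\cO(\cE_j),\qquad\theta\colon q\varphi\to F_jp,
\end{equation}
where $F$ is a morphism of closed systems, $q$ is a functor, and $\theta$ is a natural transformation. By Lemma~\ref{lem:presentable}, this functor of $\cE$ is accessible and preserves limits. Hence it is corepresented by a closed system $\cM''$~\cite[Proposition 5.5.2.7]{HTT}.

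\begin{definition}
We say that $\cM''$ arises from $\cM'$ by \emph{attaching a cell}. A closed system is \emph{cellular} if it is obtained from the initial one by a transfinite composition of cell attachments.
\end{definition}

All our rectification results depend on the following statement, whose proof occupies Sections~\ref{sec:graphs} and~\ref{sec:gluing}.

\begin{proposition}\label{prop:cellular}
Every cellular closed system is ordinary.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:coherence}]
Let $J$ be a point. The free object on $L$ arises from the initial object by attaching one cell, with $K$ empty and $\cO$ the trivial operad. So it is ordinary, and its universal property restricts to the classical one.
\end{proof}

We will use the following criterion twice.

\begin{lemma}\label{lem:criterion}
Let $F\colon\cX\to\cY$ be a functor, where $\cY$ is locally small and $\cX$ is a filtered colimit of small $\infty$-categories $\cX_t$ with structure maps $c_t\colon\cX_t\to\cX$. Suppose that for every $t$ and every small full subcategory $\cY'\subset\cY$ containing the image of $\cX_t$, there is a functor $\sigma\colon\cY'\to\cX$ such that $F\sigma$ is equivalent to the inclusion and $\sigma Fc_t\simeq c_t$. Then $F$ is an equivalence.
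\end{lemma}
\begin{proof}
Essential surjectivity is clear. Let $f\colon\Map(x,x')\to\Map(Fx,Fx')$ be the map induced by $F$. Its source is a filtered colimit of mapping spaces of the $\cX_t$. For each $t$ in this colimit, the functor $\sigma$ and the equivalence $\sigma Fc_t\simeq c_t$ provide a map $r_t\colon\Map(Fx,Fx')\to\Map(x,x')$ with $r_tfc_t\simeq c_t$. Hence $f$ is injective on components and on all homotopy groups. Since $F\sigma$ is fully faithful, $fr_t$ is an equivalence, so that $f$ is also surjective on components and on all homotopy groups.
\end{proof}

For a quasi-category $A$, let $\Delta/A$ be its category of simplices. The last vertex functor $\lambda_A\colon\Delta/A\to A$ is natural in simplicial maps, and it is a localization by Joyal's theorem~\cite[Theorem 1.3]{Stevenson}; see also~\cite[Proposition 7.3.15]{Cisinski}. Every edge of $A$ is in the image of $\lambda_A$, and every simplicial map $A\to B$ induces a discrete fibration $\Delta/A\to\Delta/B$.

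\begin{theorem}\label{thm:general}
Let $\cC$ be a closed system and let $\kappa$ be an uncountable regular cardinal. There is an ordinary closed system $\cM$ and a morphism $\gamma\colon\cM\to\cC$ such that for every $j\in J$ and every operad $\cO$ with fewer than $\kappa$ operations, the functor
\[
\Alg_\cO(\cM_j)\to\Alg_\cO(\cC_j)
\]
is a localization and is essentially surjective on arrows.
\end{theorem}
\begin{proof}
We construct a continuous sequence $(\cM^\alpha)_{\alpha\leq\kappa}$ of closed systems over $\cC$, starting with the initial one. Suppose that $\cM^\alpha$ is given. Up to isomorphism there is only a set of pairs $(j,\cO)$ as in the statement. For each of them, we represent $\Alg_\cO(\cM^\alpha_j)\to\Alg_\cO(\cC_j)$ by a map of quasi-categories $A\to B$ and consider the attaching data
\[
\varphi\colon\Delta/A\to\Delta/B,\qquad p=\lambda_A.
\]
We obtain $\cM^{\alpha+1}$ by attaching these cells one after another. The map to $\cC$ extends over each cell by sending $q$ to $\lambda_B$ and $\theta$ to the identity, which is possible by the naturality of $\lambda$. The closed system $\cM=\cM^\kappa$ is cellular, and so it is ordinary by Proposition~\ref{prop:cellular}.

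Now fix $(j,\cO)$. Let $\cX_\alpha$ be the localization of $\Alg_\cO(\cM_j^\alpha)$ at the maps that become equivalences in $\Alg_\cO(\cC_j)$. Since $\cO$ is $\kappa$-small, $\Alg_\cO(-)$ preserves $\kappa$-filtered colimits. Together with Lemma~\ref{lem:presentable}, this shows that $\cX_\kappa$ is the colimit of the $\cX_\alpha$ for $\alpha<\kappa$.

The cell attached for $(j,\cO)$ at stage $\alpha$ provides a functor $q\colon\Delta/B\to\Alg_\cO(\cM_j)$ with $\gamma q\simeq\lambda_B$. This proves essential surjectivity on arrows. Since $\lambda_B$ is a localization, $q$ induces a section $\sigma\colon\Alg_\cO(\cC_j)\to\cX_\kappa$ of the functor induced by $\gamma$. The transformation $\theta$ becomes invertible in $\cX_\kappa$. Since $\lambda_A$ and $A\to\cX_\alpha$ are localizations, $\theta$ identifies the composite $\cX_\alpha\to\Alg_\cO(\cC_j)\to\cX_\kappa$ with the canonical functor. Lemma~\ref{lem:criterion} completes the proof.
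\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $J$ a point and $\cO$ the trivial operad.
\end{proof}

\begin{corollary}\label{cor:model}
Let $\cC$ be a presentably symmetric monoidal $\infty$-category with a set of objects $S$. Then $\cC$ is represented by a simplicial, combinatorial and left proper symmetric monoidal model category $\cN$ with a full subcategory $\cM$ of cofibrant objects such that:
\begin{enumerate}[(i)]
\item $\cM$ contains the unit and is closed under the tensor product and the internal hom of $\cN$;
\item $\cM\to\cC$ preserves internal homs, and its essential image contains $S$.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose a small dense full subcategory $\cC_0\subset\cC$ that contains $S$ and the unit and is closed under tensor products and internal homs. Let $\cM\to\cC_0$ be as in Theorem~\ref{thm:main}. The projective model structure on simplicial presheaves on $\cM$ is symmetric monoidal for the Day convolution, and it represents the presheaf $\infty$-category $\cP(\cM)$. The induced symmetric monoidal left adjoint $\cP(\cM)\to\cC$ has the fully faithful right adjoint $\cC\to\cP(\cC_0)\to\cP(\cM)$. By~\cite[Proposition 2.3]{NS}, this localization is represented by a left Bousfield localization $\cN$ with the stated model categorical properties. The Yoneda embedding $\cM\to\cN$ takes cofibrant values and preserves the unit, tensor products and internal homs.
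\end{proof}

If $\gamma X$ is dualizable, then the canonical map $[X,\unit]\otimes Y\to[X,Y]$ in $\cM$ is a weak equivalence. One cannot in general arrange that it is an isomorphism. For example, the next proposition shows that no model of spectra contains a dualizable object representing $S^1$.

\begin{proposition}\label{prop:duals}
Let $\gamma$ be a symmetric monoidal functor from an ordinary category $\cM$ to the $\infty$-category of spectra. If $X$ is dualizable in $\cM$, then $\gamma X$ has Euler characteristic $0$ or $1$.
\end{proposition}
\begin{proof}
The Euler characteristic $n$ is the image of $\dim X$ under a map of $E_\infty$ spaces from the discrete monoid $\End_\cM(\unit)$ to $QS^0$ with its multiplicative structure. So the total square of $n$ in $\pi^0(B\Sigma_2)$ is constant. Its image in $KU^0(B\Sigma_2)$ is $\binom{n+1}{2}+\binom{n}{2}s$, where $s$ is the sign representation~\cite{Atiyah}. The class $s-1$ generates the reduced group $\widetilde{KU}{}^0(B\Sigma_2)\cong\mathbb{Z}_2$ topologically and thus has infinite order. Hence $\binom n2=0$.
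\end{proof}

\subsection{Functoriality}\label{subsec:functoriality}
Theorem~\ref{thm:general} holds for diagrams $I\to\Cl_J$ indexed by any small ordinary category $I$. To see this, we carry out its proof in $\Fun(I,\Cl_J)$. At each stage, $\Alg_\cO(\cM^\alpha_j)\to\Alg_\cO(\cC_j)$ can be represented by a strict map of $I$-diagrams of quasi-categories~\cite[Theorem 7.9.8]{Cisinski}. The attaching data are then functorial in $I$, and hence so are the cell attachments.

We use this to compare homotopy theories. Let $\Rel_J$ be the $(2,1)$-category of pairs $(\cM,W)$, where $\cM$ is an ordinary closed system and $W$ consists of subcategories $W_j\subset\cM_j$ that contain all isomorphisms and are preserved by $\otimes$, $[-,-]$, $u^*$ and $u_*$. Morphisms are required to preserve $W$. The localizations $\cM_j[W_j^{-1}]$ form a diagram of symmetric monoidal $\infty$-categories~\cite[Proposition 4.1.7.4]{HA}. The adjunctions descend to the localizations because both adjoints preserve $W$. So we get a functor $\Loc\colon\Rel_J\to\Cl_J$ and natural morphisms $\cM\to\Loc(\cM,W)$.

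\begin{theorem}\label{thm:homotopy-theories}
The functor $\Loc\colon\Rel_J\to\Cl_J$ is a localization.
\end{theorem}
\begin{proof}
Let $\cX$ be the localization of $\Rel_J$ at the maps inverted by $\Loc$. It is the filtered colimit of the corresponding localizations of the small full subcategories $\cR\subset\Rel_J$. We verify the hypothesis of Lemma~\ref{lem:criterion}.

Let $\cY'\subset\Cl_J$ be a small full subcategory containing $\Loc(\cR)$. We represent $\cR\to\cY'$ by a map of quasi-categories, and we let $I$ be the mapping cylinder of the induced functor $\varphi\colon\Delta/\cR\to\Delta/\cY'$. This is an ordinary category. There is a diagram $D\colon I\to\Cl_J$ that is given by $\lambda_{\cY'}$ on $\Delta/\cY'$, by the closed system underlying $\lambda_\cR$ on $\Delta/\cR$, and by the localization morphisms on the arrows $r\to\varphi(r)$.

Choose $\gamma\colon D'\to D$ by the diagram version of Theorem~\ref{thm:general}. For $y\in\Delta/\cY'$ we equip $D'(y)$ with the maps inverted by $\gamma$. For $r\in\Delta/\cR$ we equip $D'(r)$ with the preimage of the weak equivalences of $\lambda_\cR(r)$. This lifts $D'$ to $\Rel_J$. We have $\Loc D'(y)\simeq\lambda_{\cY'}(y)$, so that $D'$ induces a functor $\sigma\colon\cY'\to\cX$ lifting the inclusion of $\cY'$.

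Since $\gamma$ is a localization and is essentially surjective on arrows, $\Loc D'(r)\to\Loc\lambda_\cR(r)$ is an equivalence. Therefore both maps in the natural zigzag
\[
\lambda_\cR(r)\leftarrow D'(r)\to D'(\varphi(r))
\]
become invertible in $\cX$. As $\lambda_\cR$ is a localization, this identifies the restriction of $\sigma\circ\Loc$ to $\cR$ with the canonical functor.
\end{proof}

\section{Categories of graphs}\label{sec:graphs}
This section constructs the auxiliary symmetric monoidal categories that we need for Proposition~\ref{prop:cellular}. Graphs are a standard description of free symmetric monoidal categories; see~\cite{CH,BS} for $\infty$-categorical treatments. We give a direct proof of the version that we use.

\subsection{Signatures and graphs}
A \emph{signature} consists of a set of \emph{colors} and a set of \emph{generators}, each with a \emph{level} in $J$. A generator $g$ of level $i$ comes with two finite sets $\Gamma_g$ and $\Delta_g$, colored by colors of level $\leq i$, and with a subgroup $G_g$ of the group $\Aut(\Gamma_g)$ of color preserving permutations. We require that \emph{$\Gamma_g$ is non-empty}.

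A \emph{graph} has a finite set of colored edges and a finite set of vertices. Each vertex is labeled by a generator $g$. Its outputs are given by an injection from $\Delta_g$ to the set of edges, and its inputs by a $G_g$-orbit of injections from $\Gamma_g$ to the set of edges. These injections preserve colors. Every edge is an output of at most one vertex and an input of at most one vertex, and there are no directed cycles. So directed paths define a partial order on the vertices. An edge is an \emph{incoming leg} if it is not the output of a vertex, and an \emph{outgoing leg} if it is not the input of a vertex.

\begin{lemma}\label{lem:rigid}
An automorphism of a graph that fixes the incoming legs is the identity.
\end{lemma}
\begin{proof}
We use induction over the partially ordered set of vertices. A vertex $v$ has at least one input, and this is an incoming leg or an output of a smaller vertex. So it is fixed. Hence $v$ is fixed, and so is each of its outputs.
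\end{proof}

For $j\in J$ we define an ordinary category $\cK_j$. Its objects are the finite sets colored by colors of level $\leq j$. A morphism $\Theta\to\Delta$ is an isomorphism class of graphs with generators of level $\leq j$, with incoming legs identified with $\Theta$ and outgoing legs identified with $\Delta$. Composition is gluing, and disjoint union is a symmetric monoidal structure. The inclusions $\cK_i\subset\cK_j$ make $\cK$ a functor on $J$. The graph with a single vertex labeled by $g$ and no further edges is a $G_g$-invariant morphism $\Gamma_g\to\Delta_g$, which we again denote by $g$.

\begin{proposition}\label{prop:free}
Let $\cM\colon J\to\CAlg(\Cat)$ be a functor. Suppose that we are given an object of $\cM_i$ for every color of level $i$, and a point of the homotopy fixed point space
\[
\Map_{\cM_i}\bigl(\textstyle\bigotimes\Gamma_g,\bigotimes\Delta_g\bigr)^{hG_g}
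\]
for every generator $g$ of level $i$. Here the objects assigned to colors of smaller level are transported to $\cM_i$. Then these data extend to a morphism $\iota\colon\cK\to\cM$ in $\Fun(J,\CAlg(\Cat))$.
\end{proposition}
\begin{proof}
Let $N$ be the nerve functor from $\infty$-categories to simplicial spaces, given by $N_n\cE=\Fun([n],\cE)^\simeq$. It is fully faithful, and its left adjoint preserves finite products~\cite{Rezk}. We call a map of simplicial spaces a \emph{categorical equivalence} if the left adjoint inverts it. Inner anodyne maps of simplicial sets are categorical equivalences.

By Lemma~\ref{lem:rigid}, $N_n\cK_j$ is the groupoid of graphs together with a chain
\[
\emptyset=D_0\subset D_1\subset\dots\subset D_n=V
\]
of downward closed subsets of the vertex set $V$. Let $X_j\subset N\cK_j$ consist of the components where $V$ is an antichain. In degree $n$, this is the free $E_\infty$ space on
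\[
\{\text{colors}\}\sqcup\textstyle\coprod_g BG_g\times\{1,\dots,n\},
\]
where colors and generators have level $\leq j$. So the $J$-diagram of simplicial $E_\infty$ spaces $X$ arises from the free one on the colors by freely attaching, for each generator $g$, a copy of $BG_g\times\Delta^1$ along $BG_g\times\partial\Delta^1$ at the level of $g$. The given data thus define a map $X\to N\cM$. It remains to show that each $X_j\to N\cK_j$ is a categorical equivalence.

Let $X^{(r)}\subset N\cK_j$ be the union of $X_j$ and the components of graphs with at most $r$ vertices. Consider a graph $H$ with $r$ vertices that do not form an antichain. Let $B_H$ be the nerve of the poset of downward closed subsets of its vertex set $V$, and let $A_H\subset B_H$ consist of the chains that do not contain both $\emptyset$ and $V$. Cutting $H$ along a chain defines a map $(B_H)_{h\Aut(H)}\to X^{(r)}$ that takes $(A_H)_{h\Aut(H)}$ to $X^{(r-1)}$. The description of $N_n\cK_j$ shows, degree by degree, that $X^{(r-1)}\to X^{(r)}$ is a pushout of the map
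\[
\textstyle\coprod_H(A_H)_{h\Aut(H)}\to\coprod_H(B_H)_{h\Aut(H)},
\]
where $H$ runs through the isomorphism classes of such graphs. So it suffices to see that $A_H\subset B_H$ is inner anodyne.

Let $Q$ be the nerve of the poset of downward closed subsets other than $\emptyset$ and $V$. Then $B_H=\Delta^0\star Q\star\Delta^0$ and $A_H=Q^{\triangleleft}\cup_QQ^{\triangleright}$. The set $V_0$ of minimal vertices is different from $V$, and the inclusions $D\supset D\cap V_0\subset V_0$ contract $Q$. Now consider the class of inclusions of simplicial sets $S'\subset S$ for which
\[
S^{\triangleleft}\cup S^{\triangleright}\cup(\Delta^0\star S'\star\Delta^0)\subset\Delta^0\star S\star\Delta^0
\]
is inner anodyne. This class is weakly saturated. It contains all horn inclusions, since for $\Lambda^n_k\subset\Delta^n$ the displayed map is $\Lambda^{n+2}_{k+1}\subset\Delta^{n+2}$. Hence it contains the inclusion of a vertex into $Q$. Thus $A_H\cup\Delta^2\subset B_H$ is inner anodyne, and $A_H\subset A_H\cup\Delta^2$ is a pushout of $\Lambda^2_1\subset\Delta^2$.
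\end{proof}

\subsection{Induced presheaves}
We equip the $\infty$-category $\cP(\cK_j)$ of presheaves of spaces with the Day convolution~\cite[Corollary 4.8.1.12]{HA}, and we write $y$ for the Yoneda embedding. By Lemma~\ref{lem:rigid}, every subgroup $G\subset\Aut(\Gamma)$ acts freely on the sets $\cK_j(\Theta,\Gamma)$. So the homotopy orbits $y(\Gamma)_{hG}$ agree with the presheaf of sets $y(\Gamma)/G$. We call a presheaf \emph{induced} if it is a coproduct of presheaves of this form. In particular, induced presheaves take discrete values.

\begin{lemma}\label{lem:induced}
\begin{enumerate}[(i)]
\item Induced presheaves are closed under Day convolution and under left Kan extension along $\cK_i\subset\cK_j$.
\item If $Y$ is an induced presheaf on $\cK_j$, $\Lambda$ is an object of $\cK_j$, and $i\leq j$, then $\Theta\mapsto Y(\Theta\sqcup\Lambda)$ is an induced presheaf on $\cK_i$.
\item Let $\cO$ be an operad, and let $(Y_c)$ be a family of presheaves indexed by the colors of $\cO$. If each $Y_c$ is a coproduct of presheaves represented by one-element sets, then the free $\cO$-algebra on this family consists of induced presheaves.
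\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because the operations in question preserve representable presheaves and preserve colimits in each variable.

For (ii) we may assume that $Y=y(\Delta)/G$. An element of $Y(\Theta\sqcup\Lambda)$ is an isomorphism class of graphs with incoming legs $\Theta\sqcup\Lambda$ and with outgoing legs identified with $\Delta$ up to $G$. We call a vertex \emph{late} if it is greater than or equal to a vertex that has an input in $\Lambda$ or whose level is not $\leq i$. We call the element \emph{reduced} if all its vertices are late.

Cutting between the late vertices and the others writes every element as $R\circ(H\sqcup\mathrm{id}_\Lambda)$, where $H\colon\Theta\to\Theta'$ is a morphism in $\cK_i$ and $R\in Y(\Theta'\sqcup\Lambda)$ is reduced. Conversely, the late vertices of any such composite are exactly the vertices of $R$. So the pair $(H,R)$ is unique up to a color preserving bijection of $\Theta'$. Hence our presheaf is
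\[
\textstyle\coprod_{(\Theta',R)}y(\Theta')/G_R,
\]
where $(\Theta',R)$ runs through the isomorphism classes of reduced elements and $G_R\subset\Aut(\Theta')$ is the stabilizer of $R$.

For (iii) we use the formula for free algebras~\cite[Section 3.1.3]{HA}. Consider the groupoid of finite sets $S$ equipped with an operation in $\cO((c_s)_{s\in S};c)$ and a summand $y(a_s)$ of $Y_{c_s}$ for each $s\in S$. The value of the free algebra at $c$ is the colimit over this groupoid of the presheaves represented by the colored sets $(a_s)_{s\in S}$. Each automorphism group of the groupoid is a group of color preserving permutations of $S$, so the colimit is induced.
\end{proof}

\section{Gluing and closed systems}\label{sec:gluing}
We now prove Proposition~\ref{prop:cellular}. Let $\cM$ be a closed system. We associate with it the following signature. The colors of level $j$ are the objects of $\cM_j$. For all finite sets $\Gamma\neq\emptyset$ and $\Delta$ colored in levels $\leq j$, taken up to isomorphism, and for all subgroups $G\subset\Aut(\Gamma)$, we take one generator of level $j$ for each component of $\Map_{\cM_j}(\bigotimes\Gamma,\bigotimes\Delta)^{hG}$. Proposition~\ref{prop:free} provides a morphism $\iota\colon\cK\to\cM$ such that
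\begin{equation}\label{eq:surjective}
\cK_j(\Gamma,\Delta)^G\to\pi_0\bigl(\Map_{\cM_j}(\iota\Gamma,\iota\Delta)^{hG}\bigr)\quad\text{is surjective if }\Gamma\neq\emptyset.
\end{equation}
We identify a color with the one-element set of that color.

The left Kan extension $\iota_!\colon\cP(\cK_j)\to\cP(\cM_j)$ and the Yoneda embedding of $\cM_j$ are symmetric monoidal and natural in $j$. So the comma $\infty$-categories
\[
\cG_j=\cP(\cK_j)\times_{\cP(\cM_j)}\Fun(\Delta^1,\cP(\cM_j))\times_{\cP(\cM_j)}\cM_j
\]
form a $J$-diagram of large symmetric monoidal $\infty$-categories with a projection $\pi\colon\cG\to\cM$. Let $R\colon\cM_j\to\cP(\cK_j)$ be the lax symmetric monoidal functor given by $Rm=\Map_{\cM_j}(\iota(-),m)$. By adjunction, an object of $\cG_j$ is a pair $(X,m)$ with a map $X\to Rm$, and
\begin{equation}\label{eq:maps}
\Map((X,m),(Y,n))\simeq\Map(X,Y)\times_{\Map(X,Rn)}\Map(m,n).
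\end{equation}
We call $X$ the \emph{presheaf} of $(X,m)$. There is a symmetric monoidal functor $e\colon\cK_j\to\cG_j$, natural in $j$, with $e(\Gamma)=(y(\Gamma),\iota\Gamma)$. By~\eqref{eq:maps} and the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
\Map(e(\Gamma),(Y,n))\simeq Y(\Gamma).
\end{equation}

\begin{lemma}\label{lem:glued}
The diagram $\cG$ is a large closed system, and $\pi$ is a morphism of closed systems. If $T\in\cG_j$ has presheaf $Y$, then $[e(\Lambda),T]$ has presheaf $Y(-\sqcup\Lambda)$, and for $u=(i\leq j)$ the presheaf of $u_*T$ is the restriction of $Y$ to $\cK_i$.
\end{lemma}
\begin{proof}
For objects $(X,m)$ and $(Y,n)$, the composite $R[m,n]\otimes X\to R[m,n]\otimes Rm\to Rn$ is adjoint to a map $R[m,n]\to[X,Rn]$. By~\eqref{eq:maps}, the space of maps from $(Z,z)$ to
\[
\bigl([X,Y]\times_{[X,Rn]}R[m,n],\ [m,n]\bigr)
\]
is naturally equivalent to $\Map(Z\otimes X,Y)\times_{\Map(Z\otimes X,Rn)}\Map(z\otimes m,n)$. So this object is an internal hom, and $\pi$ preserves it.

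Next, $R(u_*n)$ is the restriction of $Rn$ to $\cK_i$. Thus~\eqref{eq:maps} shows that $(Y,n)\mapsto(Y|_{\cK_i},u_*n)$ is right adjoint to $u^*$, compatibly with $\pi$. Finally, the presheaf of $[e(\Lambda),T]$ is computed by~\eqref{eq:yoneda}.
\end{proof}

\begin{lemma}\label{lem:lifting}
Let $T\in\cG_j$ have presheaf $X=\coprod_ty(\Gamma_t)/G_t$ with all $\Gamma_t$ non-empty. Then every morphism $\pi T\to\iota\Delta$ lifts to a morphism $T\to e(\Delta)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:maps}, the map $\Map(T,e(\Delta))\to\Map(\pi T,\iota\Delta)$ is a base change of $\Map(X,y(\Delta))\to\Map(X,R\iota\Delta)$. The latter is the product of the maps
\[
\cK_j(\Gamma_t,\Delta)^{G_t}\to\Map_{\cM_j}(\iota\Gamma_t,\iota\Delta)^{hG_t},
\]
and these are surjective on components by~\eqref{eq:surjective}.
\end{proof}

A morphism of $\cG_j$ is \emph{vertical} if $\pi$ sends it to an equivalence. Since $\pi$ is a morphism of closed systems, vertical morphisms are preserved by $\otimes$, $[-,-]$, $u^*$ and $u_*$.

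\begin{definition}
An object $S$ of $\cG_j$ is \emph{normal} if there are vertical morphisms
\[
e(\Gamma)\to S\to T
\]
with $\Gamma\in\cK_j$ and with $T$ an object whose presheaf is induced. We write $\cG_j^{\nor}\subset\cG_j$ for the full subcategory of normal objects.
\end{definition}

\begin{proposition}\label{prop:normal}
The unit is normal, and normal objects are closed under $\otimes$, $[-,-]$, $u^*$ and $u_*$. So $\pi\colon\cG^{\nor}\to\cM$ is a morphism of closed systems.
\end{proposition}
\begin{proof}
The unit is $e(\emptyset)$. The claims about $\otimes$ and $u^*$ follow from Lemma~\ref{lem:induced}(i). Let $e(\Gamma)\to S\to T$ and $e(\Gamma')\to S'\to T'$ exhibit $S$ and $S'$ as normal objects of $\cG_j$. We obtain vertical morphisms
\[
[T,e(\Gamma')]\to[S,S']\to[e(\Gamma),T'].
\]
The presheaf of the last object is induced by Lemmas~\ref{lem:glued} and~\ref{lem:induced}(ii). We view $h=[\pi T,\iota\Gamma']$ as a color of level $j$. If $T$ has presheaf $\coprod_ty(\Gamma_t)/G_t$, then $e(h)\otimes T$ has presheaf $\coprod_ty(h\sqcup\Gamma_t)/G_t$. Hence Lemma~\ref{lem:lifting} lifts the evaluation $h\otimes\pi T\to\iota\Gamma'$ to a morphism $e(h)\otimes T\to e(\Gamma')$. Its adjoint $e(h)\to[T,e(\Gamma')]$ lies over the identity of $h$. This shows that $[S,S']$ is normal.

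For $u=(i\leq j)$ we have vertical morphisms $u_*e(\Gamma)\to u_*S\to u_*T$, and the presheaf of $u_*T$ is induced by the same two lemmas. This time we view $h=u_*\iota\Gamma$ as a color of level $i$. Lemma~\ref{lem:lifting} lifts the counit $u^*h\to\iota\Gamma$ to a morphism $u^*e(h)\to e(\Gamma)$, whose adjoint $e(h)\to u_*e(\Gamma)$ is vertical.
\end{proof}

The $\infty$-categories $\cG_j^{\nor}$ are locally small, and any set of their objects lies in a small full closed subsystem. So the universal properties of cell attachments and of transfinite compositions apply to the target $\cG^{\nor}$.

\begin{proposition}\label{prop:extension}
Suppose that $\cM''$ arises from $\cM'$ by attaching a cell, and let $\cM''\to\cM$ be a morphism. Then every lift $s\colon\cM'\to\cG^{\nor}$ of its restriction to $\cM'$ extends to a lift $\cM''\to\cG^{\nor}$.
\end{proposition}
\begin{proof}
Let $(j,\cO,\varphi\colon K\to L,p)$ be the attaching data. By~\eqref{eq:cell}, the morphism $\cM''\to\cM$ is given by $\pi s$, a functor $q\colon L\to\Alg_\cO(\cM_j)$, and a transformation $\theta\colon q\varphi\to\pi sp$. We have to lift $q$ and $\theta$.

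An $L$-diagram of $\cO$-algebras in $\cG_j$ over $q$ is an $L$-diagram of $\cO$-algebras $Z$ in $\cP(\cK_j)$ with a map $Z\to Rq$. Let $\Fr_L$ be the left adjoint of the functor that evaluates such a diagram $Z$ at all objects $l$ of $L$ and all colors $c$ of $\cO$. Its value on a family $Y=(Y_{l,c})$ is given by
\begin{equation}\label{eq:free-diagram}
\Fr_L(Y)(l)=\text{the free $\cO$-algebra on }\bigl(\textstyle\coprod_{l'\to l}Y_{l',c}\bigr)_c.
\end{equation}
We view the object $a_{l,c}=q(l)_c$ of $\cM_j$ as a color of level $j$ and put $Y_{l,c}=y(a_{l,c})$. The canonical maps $y(a_{l,c})\to R(a_{l,c})$ induce a map $\Fr_L(Y)\to Rq$, and thus a lift $\tilde q\colon L\to\Alg_\cO(\cG_j)$ of $q$. The presheaf of $\tilde q(l)_c$ is induced by Lemma~\ref{lem:induced}(iii), and the adjunction unit provides a vertical morphism $e(a_{l,c})\to\tilde q(l)_c$. So all $\tilde q(l)_c$ are normal.

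Since $\varphi$ is a discrete fibration, \eqref{eq:free-diagram} shows that the canonical map $\Fr_K(\varphi^*Y)\to\varphi^*\Fr_L(Y)$ is an equivalence. By adjunction, a lift $\tilde q\varphi\to sp$ of $\theta$ therefore amounts to a family of morphisms
\[
e(a_{\varphi(k),c})\to s(p(k)_c)
\]
lifting the components $\theta_{k,c}$, with no compatibility between them. The target is normal and thus receives a vertical morphism from some $e(\Gamma)$. Lemma~\ref{lem:lifting} lifts the morphism $a_{\varphi(k),c}\to\iota\Gamma$ corresponding to $\theta_{k,c}$, and composing the two gives the required lift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cellular}]
Let $\cM$ be cellular. Using Proposition~\ref{prop:extension} and transfinite induction over the cells, we obtain a morphism $s\colon\cM\to\cG^{\nor}$ with $\pi s\simeq\mathrm{id}$. Let $m$ and $n$ be objects of $\cM_j$. Since $sm$ and $sn$ are normal, there are vertical morphisms $e(\Gamma)\to sm$ and $sn\to T$ such that the presheaf $Y$ of $T$ is induced. The composite
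\[
\Map(m,n)\xrightarrow{\ s\ }\Map(sm,sn)\to\Map(e(\Gamma),T)\xrightarrow{\ \pi\ }\Map(\iota\Gamma,\pi T)
\]
is an equivalence. By~\eqref{eq:yoneda}, its third term is the set $Y(\Gamma)$. Hence $\Map(m,n)$ is a retract of a discrete space and is itself discrete.
\end{proof}

\end{document}
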